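\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title[Short proofs for a controlled chemo-repulsion model]{Short proofs for the three-dimensional chemo-repulsion model with potential production and bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chemo-repulsion, nonlinear production, weak and strong solutions, optimal control.}
\subjclass[2020]{35A01; 35Q92; 49J20; 49K20}

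\begin{abstract}
We consider, in a bounded domain of $\mathbb R^3$, the chemo-repulsion system
\[
\partial_tu-\Delta u=\nabla\cdot(u\nabla v)+ru-\mu u^p,\qquad
\partial_tv-\Delta v+v=u^p+fv\,1_{\Omega_c},
\]
with $p>1$, $r,\mu\ge0$ and a control $f\in L^{5/2}$. Guill\'en-Gonz\'alez, Mallea-Zepeda, Rodr\'iguez-Bellido and Villamizar-Roa showed that global weak solutions exist if $\mu>0$ or $p\le5/3$. We give a short proof of their theorem, using only the $L^2$ theory of the heat equation, Schauder's theorem and a single energy estimate. The proof also yields $\nabla u\in L^2$ for all $p\ge2$. We then derive their regularity criterion, and their results on the associated optimal control problem, from a Neumann series argument on short time intervals.
\end{abstract}
\maketitle

\section{Introduction}

In repulsive chemotaxis, cells move away from a chemical that they themselves release. Let $\Omega\subset\mathbb R^3$ be a bounded domain and $Q=(0,T)\times\Omega$. We study the following model for the cell density $u\ge0$ and the chemical concentration $v\ge0$:
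\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tu-\Delta u=\nabla\cdot(u\nabla v)+ru-\mu u^p&&\text{in }Q,\\
&\partial_tv-\Delta v+v=u^p+fv\,1_{\Omega_c}&&\text{in }Q,\\
&u(0)=u_0,\quad v(0)=v_0&&\text{in }\Omega,\\
&\partial_\bn u=\partial_\bn v=0&&\text{on }(0,T)\times\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $p>1$ and $r,\mu\ge0$. The system is called \emph{non-logistic} if $r=\mu=0$ and \emph{logistic} if $r,\mu>0$. The control $f$ has arbitrary sign, and it adds or removes chemical in a subdomain $\Omega_c\subseteq\Omega$.

Without control, global weak solutions of the three-dimensional non-logistic system were constructed in \cite{CLM} for $p=1$, in \cite{GRR1} for $p=2$, and in \cite{GRR2} for $1<p<2$. All these constructions rest on a cancellation between chemotaxis and production in the energy balance.

With control, the two-dimensional problem was treated in \cite{GMR2,GMV}, and the three-dimensional problem with $p=1$ in \cite{GMR3}. The case $p>1$ in three dimensions is due to Guill\'en-Gonz\'alez, Mallea-Zepeda, Rodr\'iguez-Bellido and Villamizar-Roa \cite{GMRV}. They prove the existence of weak solutions, give a regularity criterion, and solve a related optimal control problem.

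The existence proof in \cite{GMRV} smooths $v$ through an auxiliary elliptic problem. The smoothed system is solved by the Leray--Schauder theorem, with the help of $H^3$ elliptic regularity, $L^{5/2}$ parabolic regularity and a linear theory with rough coefficients. The energy estimate is closed in three cases, and $\nabla u$ needs a further estimate when $p>2$. For the control problem, the linearized system is solved by estimating the power $3/2$ of a gradient, which involves the curvature of $\partial\Omega$.

Our purpose is to prove the same theorems, under the same hypotheses, more simply. No result of \cite{GMRV} is used. The simplifications are the following.
\begin{itemize}
\item We replace the sensitivity $u$ and the production $u^p$ by bounded functions, matched so that the cancellation survives. Schauder's theorem then solves the approximate problem without any nonlinear a priori estimate.
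\item We make the entropy $u^p$ quadratic for $u<1$. One energy inequality then bounds $\nabla u$ for every $p$, and removes the gap at $p=2$ noted in \cite[Remark 2.1]{GMRV}. The Cauchy--Schwarz inequality reduces both the logistic and the non-logistic case to a bound for $\int_\Omega u^{2p-1}$.
\item We invert the linearized system by a Neumann series on short time intervals. The same lemma gives the regularity criterion and uniqueness.
\end{itemize}

Several ingredients are borrowed. The sensitivity $u(1-u/k)$ is the volume-filling law of Hillen and Painter \cite{HP}, and it served to approximate the case $p=1$ in \cite{CLM}. Matched truncations of the two equations are familiar from chemotaxis-consumption systems \cite{TW,CG}. The energy cancellation is that of \cite{GRR1,GRR2}. The estimate of the control term, the function spaces, and the route to optimality conditions through the Implicit Function Theorem follow \cite{GMRV}. Subdividing time to make lower-order terms small is a classical device \cite[Chapter III]{LSU}; see \cite{HMR} for maximal regularity methods in Keller--Segel systems.

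Section 2 states the results. Section 3 proves the existence theorem and the regularity criterion. Section 4 treats the control problem. Three linear lemmas are proved in the Appendix; the existence proof does not need them.

\section{Main contributions}

\subsection{Basic notation}
The boundary $\partial\Omega$ is of class $C^{2,1}$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^q(B)$ for $L^q(0,T;B)$, and $\int$, $\iint$ for integrals over $\Omega$, $Q$. Controls are extended by zero, so we omit $1_{\Omega_c}$. Let $H^2_\bn=\{z\in H^2(\Omega):\partial_\bn z=0\}$ and
\begin{gather*}
W_2=L^\infty(L^2)\cap L^2(H^1),\qquad W=\{w\in L^2(H^1):\partial_tw\in L^2((H^1)')\},\\
X_q=\{w\in C([0,T];W^{2-2/q,q})\cap L^q(W^{2,q}):\partial_tw\in L^q(Q)\}.
\end{gather*}
The expressions $\|\nabla z\|^2+(\int z)^2$ and $\|\Delta z\|^2+(\int z)^2$ are equivalent to the squared norms of $H^1$ and $H^2_\bn$. The Gagliardo--Nirenberg inequalities
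\begin{equation}\label{GN}
\|z\|_{L^{10/3}}\le C\|z\|^{2/5}\|z\|_{H^1}^{3/5},\qquad
\|z\|_{L^{10}}\le C\|z\|_{H^1}^{4/5}\|z\|_{H^2}^{1/5}
\end{equation}
give $W\subset W_2\subset L^{10/3}(Q)$ and $L^\infty(H^1)\cap L^2(H^2)\subset L^{10}(Q)$. We also have $W^{6/5,5/2}\subset L^q$ for all $q<\infty$, and $\|\nabla z\|_{L^5}^2\le C\|z\|_{W^{6/5,5/2}}\|z\|_{W^{2,5/2}}$. Hence
\begin{equation}\label{emb}
\|w\|_{L^\infty(L^q)}+\|\nabla w\|_{L^5(Q)}\le C_q\|w\|_{X_{5/2}}\qquad(q<\infty).
\end{equation}

For integrable data, a solution of the heat problem
\begin{equation}\label{heat}
\partial_tw-\Delta w=g-\nabla\cdot\bj,\qquad(\nabla w-\bj)\cdot\bn|_{\partial\Omega}=0,\qquad w(0)=w_0
\end{equation}
is a function $w\in L^1(W^{1,1})$ such that, for all $\varphi\in C^1(\overline\Omega)$ and a.e.\ $t$,
\[
\int w(t)\varphi+\int_0^t\!\!\int(\nabla w-\bj)\cdot\nabla\varphi=\int w_0\varphi+\int_0^t\!\!\int g\varphi .
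\]
There is at most one solution. Indeed, for zero data, testing with the Neumann eigenfunctions shows that $w(t)$ annihilates them, and their span is dense in $H^2_\bn\subset L^\infty(\Omega)$. Equations with divergence terms always carry the no-flux condition in \eqref{heat}. We use two classical facts \cite{Lions,LSU,DHP}.
\begin{itemize}
\item[(H1)] If $g,\bj\in L^2(Q)$ and $w_0\in L^2(\Omega)$, then \eqref{heat} has a solution $w\in W$, depending continuously on the data. For $w\in W$ and $\Phi'$ Lipschitz, $\frac d{dt}\int\Phi(w)=\langle\partial_tw,\Phi'(w)\rangle$.
\item[(H2)] Let $q\in\{2,5/2\}$. If $\bj=0$, $g\in L^q(Q)$ and $w_0\in W^{2-2/q,q}(\Omega)$, then $w\in X_q$ and $\partial_\bn w=0$, with continuous dependence. For $q=2$ a term $cw$ with $c\in L^\infty(Q)$ may be added to the equation, and $\frac d{dt}\|\nabla w\|^2=-2\int\partial_tw\,\Delta w$.
\end{itemize}
We also use the Aubin--Lions lemma \cite[Corollary 4]{Simon}. If $B_0\subset B\subset B_1$ are Banach spaces, the first embedding is compact and $q<\infty$, then a bounded subset of $L^q(B_0)$ with time derivatives bounded in $L^1(B_1)$ is relatively compact in $L^q(B)$.

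\subsection{Weak solutions and regularity}
The following notion is that of \cite{GMRV}. Set $\gamma(p)=5p/(p+3)$ for $p\le2$, and $\gamma(p)=\min\{2,25p/(18+5p)\}$ for $p>2$.

\begin{definition}[Weak solutions]\label{def}
A pair $u,v\ge0$ is a weak solution of \eqref{sys} if
\[
u\in L^\infty(L^p)\cap L^{5p/3}(Q),\qquad\nabla u\in L^{\gamma(p)}(Q),\qquad v\in L^\infty(H^1)\cap L^2(H^2_\bn),
\]
$u\in L^{2p-1}(Q)$ when $\mu>0$, the equation for $v$ holds a.e., the initial conditions hold, and
\begin{equation}\label{var}
\int_0^T\langle\partial_tu,\varphi\rangle+\iint(\nabla u+u\nabla v)\cdot\nabla\varphi=\iint(ru-\mu u^p)\varphi
\end{equation}
for all $\varphi\in L^{5/2}(Q)$ with $\nabla\varphi\in L^{10}(Q)$.
\end{definition}

The main theorem is \cite[Theorem 2.3]{GMRV}, slightly strengthened by its last sentence.

\begin{theorem}[Existence of weak solutions]\label{T1}
Let $f\in L^{5/2}((0,T)\times\Omega_c)$, and let $u_0\in L^p(\Omega)$ and $v_0\in H^1(\Omega)$ be nonnegative. If $1<p\le5/3$, or if $p>1$ and $\mu>0$, then \eqref{sys} has a weak solution. This solution satisfies $u\in L^{2p-1}(Q)$ in both cases, and $\nabla u\in L^2(Q)$ whenever $p\ge2$.
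\end{theorem}

The proof occupies Subsections \ref{s:trunc} and \ref{s:lim}. For the remaining results, $p>1$ and $r,\mu\ge0$ are arbitrary. Fix $s\in(5/2,\infty)$, the exponent written $5/2+$ in \cite{GMRV}, and put
\begin{gather*}
\FF=L^{5/2}(L^s(\Omega_c)),\qquad\alpha=3\max\{1,p-1\},\qquad\beta=5\alpha/3,\\
X=W\cap L^\infty(L^\alpha)\cap L^\beta(Q).
\end{gather*}
Note that $\beta\ge\max\{5,\,5(p-1),\,5p/2\}$. A weak solution in $X\times X_{5/2}$ is called \emph{strong}.

\begin{theorem}[Regularity criterion; {\cite[Theorem 2.4]{GMRV}}]\label{T2}
Let $f\in\FF$ and $(u_0,v_0)\in L^\alpha(\Omega)\times W^{6/5,5/2}(\Omega)$. Every weak solution with $u\in L^{5p/2}(Q)\cap L^{10/3}(Q)$ is strong, and there is no other strong solution. Its norm in $X\times X_{5/2}$ is bounded in terms of $T$, $\|u_0\|_{L^\alpha}$, $\|v_0\|_{W^{6/5,5/2}}$, $\|f\|_\FF$ and $\|u^p\|_{L^{5/2}(Q)}$.
\end{theorem}

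The proof is in Subsection \ref{s:reg}.

\subsection{The optimal control problem}
Define $q_0,q_1$ by
\begin{equation}\label{exp}
\frac1{q_0}=\frac25+\frac1\beta,\qquad\frac1{q_1}=\frac15+\frac1\beta,\qquad\text{so that }q_0<\frac52\le q_1 ,
\end{equation}
and let $Z=\{\varphi\in L^{q_0'}(Q):\nabla\varphi\in L^{q_1'}(Q)\}$. This is a closed subspace of a product of Lebesgue spaces, and it is reflexive. By the Hahn--Banach theorem, the elements of $Z'$ are the functionals $\varphi\mapsto\iint(g\varphi+\bj\cdot\nabla\varphi)$ with $g\in L^{q_0}(Q)$ and $\bj\in L^{q_1}(Q)$. We write them as $g-\nabla\cdot\bj$, and their norm is equivalent to the infimum of $\|g\|_{L^{q_0}}+\|\bj\|_{L^{q_1}}$.

Let $X_u$ be the space of solutions of \eqref{heat} with such a right-hand side and $w_0\in L^\alpha(\Omega)$, normed by $\|g-\nabla\cdot\bj\|_{Z'}+\|w_0\|_{L^\alpha}$. By Lemma \ref{A1}, these solutions exist and
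\begin{equation}\label{Xu}
X_u\hookrightarrow L^\infty(L^\alpha)\cap L^\beta(Q)\cap L^2(H^1).
\end{equation}
In \cite{GMRV} the elements of $X_u$ are also required to lie in $X$. Strong solutions do so by definition, so omitting this requirement does not change the control problem. Set
\[
X_v=\{v\in X_{5/2}:\partial_\bn v=0\},\qquad\XX=X_u\times X_v,\qquad\YY=Z'\times L^{5/2}(Q),
\]
and let $\XX_0\subset\XX$ consist of the pairs with zero initial values. By construction and (H2), the operator $L=\partial_t-\Delta$, acting on each component, is an isomorphism from $\XX_0$ onto $\YY$.

Fix nonnegative initial data as in Theorem \ref{T2} and a nonempty closed convex set $\mathcal F\subset\FF$. Let $\mathcal S_{ad}$ be the set of triples $(u,v,f)$ such that $f\in\mathcal F$ and $(u,v)$ is a strong solution with control $f$; such pairs lie in $\XX$ (see Subsection \ref{s:reg}). The problem is to minimize over $\mathcal S_{ad}$ the cost
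\[
J(u,v,f)=\gamma_u\iint\Big(\frac{|u-u_d|^{5p/2}}{5p/2}+\frac{|u-u_d|^{10/3}}{10/3}\Big)+\frac{\gamma_v}2\iint|v-v_d|^2+\frac{\gamma_f}{5/2}\|f\|_\FF^{5/2}.
\]
Here $u_d\in L^{5p/2}(Q)\cap L^{10/3}(Q)$, $v_d\in L^2(Q)$, $\gamma_u>0$ and $\gamma_v,\gamma_f\ge0$. If $\gamma_f=0$, the set $\mathcal F$ is assumed bounded.

\begin{theorem}[Existence of a global optimum; {\cite[Theorem 2.8]{GMRV}}]\label{T3}
If $\mathcal S_{ad}\ne\emptyset$, then $J$ attains its minimum on $\mathcal S_{ad}$.
\end{theorem}

Write $h(w)=|w|^{(5p-4)/2}w+|w|^{4/3}w$ and $\Theta(f)=\|f(t)\|_{L^s}^{5/2-s}|f|^{s-2}f$, with $\Theta(f)=0$ at times when $f(t)=0$.

\begin{theorem}[Gradient of the reduced cost; {\cite[Theorem 2.9]{GMRV}}]\label{T4}
Let $(u^*,v^*)$ be a strong solution with control $f^*\in\FF$. Every $f$ in a neighborhood of $f^*$ in $\FF$ has a unique strong solution $(u_f,v_f)$, and $f\mapsto(u_f,v_f)\in\XX$ is of class $C^1$. The reduced cost $J_0(f)=J(u_f,v_f,f)$ is Fr\'echet differentiable, and
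\begin{equation}\label{grad}
J_0'(f^*)[F]=\int_0^T\!\!\int_{\Omega_c}\big(\gamma_f\Theta(f^*)+v^*\eta\big)F\qquad\forall F\in\FF .
\end{equation}
Here $(\sigma,\eta)\in Z\times L^{5/3}(Q)$ is the unique solution, in the weak sense \eqref{adjw}, of
\begin{equation}\label{adj}
\left\{
\begin{aligned}
&-\partial_t\sigma-\Delta\sigma+\nabla v^*\cdot\nabla\sigma-r\sigma+p(u^*)^{p-1}(\mu\sigma-\eta)=\gamma_uh(u^*-u_d),\\
&-\partial_t\eta-\Delta\eta-\nabla\cdot(u^*\nabla\sigma)+\eta-f^*\eta=\gamma_v(v^*-v_d),\\
&\ \sigma(T)=\eta(T)=0,\qquad\partial_\bn\sigma=\partial_\bn\eta=0 .
\end{aligned}\right.
\end{equation}
\end{theorem}

\begin{corollary}[First-order optimality conditions]\label{C}
If $(u^*,v^*,f^*)$ minimizes $J$ on $\mathcal S_{ad}$ locally in $\XX\times\FF$, then
\[
\int_0^T\!\!\int_{\Omega_c}\big(\gamma_f\Theta(f^*)+v^*\eta\big)(f-f^*)\ge0\qquad\forall f\in\mathcal F .
\]
\end{corollary}

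These three results are proved in Section \ref{s:opt}.

\section{Existence of weak and strong solutions}

\subsection{Formal computations}
This subsection only motivates the construction. Suppose that the sensitivity is $S(u)$ and the production is $G(u)$. Testing the two equations with $\Phi'(u)$ and $-\Delta v$ produces the cross term
\[
\int\big(G'(u)-\Phi''(u)S(u)\big)\nabla u\cdot\nabla v .
\]
It is harmless as soon as $G'=\Phi''S$ for $u\ge1$. So we may cut off $S$, let this relation define $G$, and make $\Phi$ quadratic near zero.

The remaining difficulty is that the control term involves the mean of $v$, which is driven by $\int u^p$. We handle it with $(\int u^p)^2\le\int u\int u^{2p-1}$. The last integral is controlled by the logistic term or, if $p\le5/3$, by the diffusion.

\subsection{A truncated system}\label{s:trunc}
Assume the hypotheses of Theorem \ref{T1}. For an integer $k\ge1$ and $z\in\mathbb R$, set
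\[
S_k(z)=z_+\Big(1-\frac zk\Big)_+,\qquad G_k(z)=\int_0^{z_+}p\,\zeta^{p-2}S_k(\zeta)\,d\zeta,\qquad f_k=\max\{-k,\min\{f,k\}\}.
\]
The functions $S_k$ and $G_k$ are bounded, Lipschitz and nonnegative. On $[0,k]$ we have $G_k(z)=z^p\big(1-\frac{pz}{(p+1)k}\big)$, so
\begin{equation}\label{SG}
S_k(z)\le z,\qquad\frac{z^p}{p+1}\le G_k(z)\le z^p\qquad(0\le z\le k).
\end{equation}
Moreover, $S_k(z)\to z$ and $G_k(z)\to z^p$ locally uniformly on $[0,\infty)$. Consider, with no-flux boundary conditions,
\begin{equation}\label{tr}
\left\{
\begin{aligned}
&\partial_tu-\Delta u=\nabla\cdot(S_k(u)\nabla v)+rS_k(u)-\mu G_k(u),&&u(0)=\min\{u_0,k\},\\
&\partial_tv-\Delta v+v=G_k(u)+f_kv,&&v(0)=v_0 .
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{P1}
Problem \eqref{tr} has a solution $(u_k,v_k)\in W\times X_2$ with $0\le u_k\le k$, $v_k\ge0$ and $\int u_k(t)\le M:=e^{rT}\int u_0$.
\end{proposition}

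\begin{proof}
Given $z\in L^2(Q)$, replace $S_k(u),G_k(u)$ in \eqref{tr} by $S_k(z),G_k(z)$. Solve the second equation by (H2), and then the first by (H1). Since $S_k$ and $G_k$ are bounded, the solution $(u,v)$ is bounded in $W\times X_2$ independently of $z$. So the map $z\mapsto u$ has relatively compact range in $L^2(Q)$.

The map is also continuous. If $z_n\to z$ in $L^2(Q)$, then $S_k(z_n)$, $G_k(z_n)$ and $\nabla v_n$ converge in $L^2(Q)$, and so does $S_k(z_n)\nabla v_n$ by dominated convergence. Schauder's theorem gives a fixed point.

Both $S_k$ and $G_k$ vanish on $(-\infty,0]$, while $S_k=0\le G_k$ on $[k,\infty)$. Testing the first equation with $\min\{u,0\}$ and $(u-k)_+$ therefore gives $0\le u\le k$. Testing it with $1$ gives $\frac d{dt}\int u\le r\int u$. Finally, testing the second equation with $\min\{v,0\}$ and using Gronwall's lemma gives $v\ge0$.
\end{proof}

\begin{proposition}\label{P2}
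Uniformly in $k$, the function $\rho_k=(1+u_k)^{p/2}$ is bounded in $W_2$, $u_k$ is bounded in $L^{2p-1}(Q)$, and $v_k$ is bounded in $L^\infty(H^1)\cap L^2(H^2)$.
\end{proposition}

\begin{proof}
We drop the index $k$ from $u,v,\rho,S,G$; the constants $C$ do not depend on it. Define $\Phi$ on $[0,\infty)$ by
\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(z)=p\max\{1,z\}^{p-2}.
\]
Then $1+\Phi$, $1+\Phi'$ and $\Phi''$ are comparable to $(1+z)^p$, $(1+z)^{p-1}$ and $(1+z)^{p-2}$, respectively. Put $m=\int v$ and
\begin{align*}
E&=1+\int\Phi(u)+\tfrac12\big(\|\nabla v\|^2+m^2\big),\\
D&=\tfrac12\int\Phi''(u)|\nabla u|^2+\mu\int G(u)\Phi'(u)+\|\Delta v\|^2+\|\nabla v\|^2+m^2 .
\end{align*}
Thus
\begin{equation}\label{ED}
\|\rho\|^2+\|v\|_{H^1}^2\le CE,\qquad\|\nabla\rho\|^2+\|v\|_{H^2}^2\le CD .
\end{equation}

\emph{Step 1: the dissipation controls the production.} We claim that
\begin{equation}\label{key}
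\int u^{2p-1}\le C(E+D).
\end{equation}
If $\mu>0$, this holds because $u^{2p-1}\le C(1+G(u)\Phi'(u))$ by \eqref{SG}. If $p\le5/3$, then $\frac32(p-1)\le1$, so the mass bound and $H^1\subset L^6$ give
\[
\int u^{2p-1}\le\|u^{p-1}\|_{L^{3/2}}\|u^p\|_{L^3}\le(|\Omega|+M)^{2/3}\|\rho\|_{L^6}^2\le C(E+D).
\]
In both cases, the Cauchy--Schwarz inequality yields
\begin{equation}\label{prod}
\Big(\int G(u)\Big)^2\le\Big(\int u^p\Big)^2\le M\int u^{2p-1}\le C(E+D).
\end{equation}

\emph{Step 2: the energy inequality.} Test the equations \eqref{tr} with $\Phi'(u)$ and $m-\Delta v$. This is allowed by (H1) and (H2), since $\Phi'$ is Lipschitz on $[0,k]$. Adding the results,
\begin{multline*}
E'+D+\tfrac12\int\Phi''(u)|\nabla u|^2=\int\big(G'-\Phi''S\big)(u)\,\nabla u\cdot\nabla v\\
+r\int S(u)\Phi'(u)+m\int G(u)+\int f_kv\,(m-\Delta v).
\end{multline*}
The function $G'-\Phi''S$ vanishes on $[1,\infty)$. On $[0,1]$, where $\Phi''=p$, it is a difference of two numbers in $[0,p]$. Hence the first term on the right is at most $\frac12\int\Phi''(u)|\nabla u|^2+\frac p2\|\nabla v\|^2$. The second is at most $CE$. The third is at most $CE^{1/2}(E+D)^{1/2}$, by \eqref{prod}. By \eqref{GN} and \eqref{ED}, the fourth is at most
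\[
\|f\|_{L^{5/2}}\|v\|_{L^{10}}\|m-\Delta v\|\le C\|f\|_{L^{5/2}}E^{2/5}D^{3/5}.
\]
Young's inequality now gives
\[
E'+\tfrac12D\le C\big(1+\|f\|_{L^{5/2}}^{5/2}\big)E .
\]
Since $E(0)\le C(1+\|u_0\|_{L^p}^p+\|v_0\|_{H^1}^2)$, Gronwall's lemma bounds $\sup E+\int_0^TD$. The assertions follow from \eqref{ED} and \eqref{key}.
\end{proof}

\subsection{Existence of weak solutions (Proof of Theorem \ref{T1})}\label{s:lim}
By Proposition \ref{P2} and \eqref{GN}, the functions $\rho_k$ and $\nabla v_k$ are bounded in $L^{10/3}(Q)$, and $v_k$ is bounded in $L^{10}(Q)$. In particular, $u_k$ is bounded in $L^\infty(L^p)\cap L^{5p/3}(Q)$. The identity
\[
\nabla u_k=\tfrac2p(1+u_k)^{1-p/2}\nabla\rho_k
\]
bounds $\nabla u_k$ in $L^2(Q)$ if $p\ge2$. If $p<2$, it bounds $\nabla u_k$ in $L^{5p/(p+3)}(Q)$ by H\"older's inequality. In all cases the exponent is at least $\gamma(p)>5/4$. By \eqref{SG} and H\"older's inequality,
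\begin{equation}\label{nl}
\begin{gathered}
S_k(u_k)\text{ and }G_k(u_k)\text{ are bounded in }L^{5/3}(Q),\\
S_k(u_k)\nabla v_k\text{ is bounded in }L^{10/9}(Q),\qquad f_kv_k\text{ is bounded in }L^2(Q).
\end{gathered}
\end{equation}
The equations then bound $\partial_tu_k$ in $L^{10/9}((W^{1,10})')$ and $\partial_tv_k$ in $L^{5/3}(Q)$.

By the Aubin--Lions lemma, along a subsequence, $u_k\to u$ in $L^{5/4}(Q)$ and $v_k\to v$ in $L^2(H^1)$, and $u_k,v_k,\nabla v_k$ converge a.e. The limits are nonnegative and inherit all the bounds above. The four sequences in \eqref{nl} converge a.e.\ to $u$, $u^p$, $u\nabla v$ and $fv$. Being bounded in the reflexive spaces indicated, they converge weakly there.

We can therefore pass to the limit in \eqref{tr}. The equation for $v$ holds a.e., and for a.e.\ $t$,
\[
\langle\partial_tu,\varphi\rangle+\int(\nabla u+u\nabla v)\cdot\nabla\varphi=\int(ru-\mu u^p)\varphi\qquad\forall\varphi\in W^{1,10}(\Omega).
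\]
For a test function as in Definition \ref{def}, insert $\varphi(t)$ and integrate in time to get \eqref{var}. Finally, $u_k$ and $v_k$ converge weakly in $W^{1,10/9}(0,T;(W^{1,10})')$, on which evaluation at $t=0$ is linear and continuous. So $u(0)=u_0$ and $v(0)=v_0$. \qed

\subsection{Regularity criterion (Proof of Theorem \ref{T2})}\label{s:reg}
When we apply Lemma \ref{A2}, the coefficients that are not mentioned are zero.

\emph{Step 1: $v\in X_v$.} Since $u^p\in L^{5/2}(Q)$, Lemma \ref{A2} with $c=f-1$ gives $\tilde v\in X_v$ such that
\[
\partial_t\tilde v-\Delta\tilde v=(f-1)\tilde v+u^p,\qquad\tilde v(0)=v_0 .
\]
The function $v$ solves the same linear problem. Both lie in $L^{10}(Q)$, so both right-hand sides are in $L^2(Q)$, and $v,\tilde v\in W$. Lemma \ref{A3}, applied to $\pm(v-\tilde v)$, gives $v=\tilde v$. In particular, $\nabla v\in L^5(Q)$.

\emph{Step 2: $u\in X_u\cap X$.} Let $g=ru-\mu u^p\in L^{5/2}(Q)$. Lemma \ref{A2} with $\bb=\nabla v$ gives $\tilde u\in X_u$ such that
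\[
\partial_t\tilde u-\Delta\tilde u=\nabla\cdot(\tilde u\nabla v)+g,\qquad\tilde u(0)=u_0 .
\]
The function $u$ solves the same problem. Both lie in $L^{10/3}(Q)$, so both fluxes are in $L^2(Q)$. Hence $u,\tilde u\in W$, by (H1) and uniqueness for \eqref{heat}. Lemma \ref{A3} gives $u=\tilde u$. The asserted bound follows from Lemma \ref{A2}, \eqref{Xu} and (H1).

\emph{Step 3: uniqueness.} Two strong solutions $(u_1,v_1)$ and $(u_2,v_2)$ satisfy the criterion, so they lie in $\XX$. Write $u_1^p-u_2^p=e\,(u_1-u_2)$, with $0\le e\le p(u_1+u_2)^{p-1}\in L^5(Q)$. The difference of the two solutions lies in $\XX_0$. It solves the homogeneous system of Lemma \ref{A2} with this $e$ and with $a=r-\mu e$, $\bb=\nabla v_1$, $d=u_2$, $c=f-1$. Hence it vanishes. \qed

\section{Optimal control: existence and optimality conditions}\label{s:opt}

\subsection{Existence of an optimal solution (Proof of Theorem \ref{T3})}
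Along a minimizing sequence, $f_n$ is bounded in $\FF$ and $u_n$ is bounded in $L^{5p/2}(Q)$. By Theorem \ref{T2}, $(u_n,v_n)$ is bounded in $X\times X_{5/2}$. Pass to a subsequence along which $f_n\rightharpoonup f\in\mathcal F$ and, by the Aubin--Lions lemma, $u_n\to u$ in $L^2(Q)$ and $v_n\to v$ in $L^2(H^1)$. Then $u_n^p\to u^p$, $u_n\nabla v_n\to u\nabla v$ and $f_nv_n\to fv$, at least weakly in $L^1(Q)$.

As in Subsection \ref{s:lim}, the limit is a weak solution. It inherits the bounds, so it is strong. Since $J$ is convex and continuous on $(L^{5p/2}(Q)\cap L^{10/3}(Q))\times L^2(Q)\times\FF$, it is weakly lower semicontinuous there. Thus $(u,v,f)$ is a minimizer. \qed

\subsection{The equality operator}
Define $\mathcal S:\XX\times\FF\to\YY$ by
\[
\mathcal S(u,v,f)=L(u,v)-\big(ru-\mu|u|^p+\nabla\cdot(u\nabla v),\ |u|^p+(f-1)v\big).
\]

\begin{lemma}\label{LS}
The operator $\mathcal S$ is of class $C^1$. A pair $(u,v)\in\XX$ with initial values $(u_0,v_0)$ is a strong solution with control $f$ if and only if $\mathcal S(u,v,f)=0$.
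\end{lemma}

\begin{proof}
By \eqref{emb}, \eqref{exp} and \eqref{Xu}, every term except $|u|^p$ is bounded linear or bounded bilinear. Since $p>1$, the superposition operator $u\mapsto|u|^p$ is $C^1$ from $L^\beta(Q)$ to $L^{\beta/p}(Q)\subset L^{5/2}(Q)$.

Strong solutions are clearly zeros of $\mathcal S$. Conversely, at a zero all sources and fluxes are in $L^2(Q)$, so $u,v\in W$. Lemma \ref{A3} with $a=r-\mu|u|^{p-2}u$ and $\bb=\nabla v$ gives $u\ge0$. With $a=f-1$ and $g=u^p$ it gives $v\ge0$. The integrability required in Definition \ref{def} follows from \eqref{Xu}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The derivative of $\mathcal S$ with respect to $(u,v)$ at $(u^*,v^*,f^*)$ is the operator $\mathcal A=L-B$ of Lemma \ref{A2}, with
\[
e=p(u^*)^{p-1},\qquad a=r-\mu e,\qquad\bb=\nabla v^*,\qquad d=u^*,\qquad c=f^*-1 .
\]
So $\mathcal A:\XX_0\to\YY$ is an isomorphism. The Implicit Function Theorem on $(u^*,v^*)+\XX_0$, together with Lemma \ref{LS}, gives the $C^1$ map $f\mapsto(u_f,v_f)$. Uniqueness is part of Theorem \ref{T2}. The derivative $(U,V)\in\XX_0$ of this map at $f^*$, in a direction $F$, satisfies $\mathcal A(U,V)=(0,Fv^*)$.

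For $1<q,q^*<\infty$, the norm of $L^q(L^{q^*})$ is Fr\'echet differentiable away from zero \cite{LS}, so its $q$-th power is differentiable everywhere. Hence $J$ and $J_0$ are Fr\'echet differentiable, and
\[
J_0'(f^*)[F]=\ell(U,V)+\gamma_f\iint\Theta(f^*)F,
\]
where
\[
\ell(U,V)=\gamma_u\iint h(u^*-u_d)U+\gamma_v\iint(v^*-v_d)V .
\]
The functional $\ell$ is continuous on $\XX_0$, and $\YY'=Z\times L^{5/3}(Q)$. Since $\mathcal A$ is an isomorphism, there is a unique $(\sigma,\eta)\in Z\times L^{5/3}(Q)$ such that
\begin{equation}\label{adjw}
\big\langle\mathcal A(\bar U,\bar V),(\sigma,\eta)\big\rangle=\ell(\bar U,\bar V)\qquad\forall(\bar U,\bar V)\in\XX_0 .
\end{equation}
This is the weak form of \eqref{adj}, with its equations tested by $\bar U$ and $\bar V$. Taking $(\bar U,\bar V)=(U,V)$ gives $\ell(U,V)=\iint Fv^*\eta$, which proves \eqref{grad}. \qed

\subsection{Proof of Corollary \ref{C}}
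For $f\in\mathcal F$ and small $\varepsilon>0$, the control $f_\varepsilon=f^*+\varepsilon(f-f^*)$ lies in $\mathcal F$. By Theorem \ref{T4} it has a strong solution, which is close to $(u^*,v^*)$ in $\XX$. Thus $J_0(f_\varepsilon)\ge J_0(f^*)$, and so $J_0'(f^*)[f-f^*]\ge0$. \qed

\appendix
\section{Linear diffusion-convection-reaction systems}

The first lemma is the usual $L^q$ energy estimate for the heat equation; compare \cite[Lemma A.1]{GMRV}.

\begin{lemma}\label{A1}
If $g\in L^{q_0}(Q)$, $\bj\in L^{q_1}(Q)$ and $w_0\in L^\alpha(\Omega)$, then \eqref{heat} has a solution, and
\[
\|w\|_{L^\infty(L^\alpha)}+\|w\|_{L^\beta(Q)}+\|\nabla w\|_{L^2(Q)}\le C\big(\|w_0\|_{L^\alpha}+\|g\|_{L^{q_0}(Q)}+\|\bj\|_{L^{q_1}(Q)}\big).
\]
\end{lemma}

\begin{proof}
By linearity and density we may take smooth, compactly supported data. Then $w\in W$, and $w$ is bounded by the maximum principle. For $q\in\{2,\alpha\}$, let
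\[
\Lambda=\sup_t\|w\|_{L^q}^q+\iint|w|^{q-2}|\nabla w|^2 .
\]
Applying \eqref{GN} to $|w|^{q/2}$ gives $\|w\|_{L^{5q/3}(Q)}^q\le C\Lambda$. Testing with $|w|^{q-2}w$ and using the Young and H\"older inequalities, we obtain
\begin{align*}
\Lambda&\le C\Big(\|w_0\|_{L^q}^q+\iint|g||w|^{q-1}+\iint|\bj|^2|w|^{q-2}\Big)\\
&\le C\Big(\|w_0\|_{L^q}^q+\|g\|_{L^{5q/(2q+3)}(Q)}\Lambda^{1-1/q}+\|\bj\|_{L^{5q/(q+3)}(Q)}^2\Lambda^{1-2/q}\Big).
\end{align*}
The exponents of $g$ and $\bj$ are at most $q_0$ and $q_1$. So $\Lambda^{1/q}$ is bounded by a constant times the sum of the norms of the data. The choice $q=\alpha$ bounds $w$, and the choice $q=2$ bounds $\nabla w$.
\end{proof}

The next lemma takes the place of \cite[Lemma A.4]{GMRV}.

\begin{lemma}\label{A2}
Let $a,\bb,e\in L^5(Q)$, $d\in L^\beta(Q)$ and $c\in L^{5/2}(L^s)$, and set
\[
B(U,V)=\big(aU+\nabla\cdot(U\bb+d\nabla V),\ eU+cV\big).
\]
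For every $\xi\in\YY$ and $y_0\in L^\alpha(\Omega)\times W^{6/5,5/2}(\Omega)$, there is a unique $y\in\XX$ with $Ly-By=\xi$ and $y(0)=y_0$. Moreover, $\|y\|_\XX\le C(\|\xi\|_\YY+\|y_0\|_{L^\alpha\times W^{6/5,5/2}})$, where $C$ depends on the coefficients only through bounds on their norms.
\end{lemma}

\begin{proof}
For an interval $I\subset(0,T)$, let $P_I$ be multiplication by $1_I(t)$. It is a projection of norm at most one on $Z$, and hence on $\YY$. Let $\omega(I)$ be the sum of the norms of the five coefficients restricted to $I\times\Omega$. H\"older's inequality, with \eqref{emb}, \eqref{exp} and \eqref{Xu}, gives
\begin{equation}\label{small}
\|P_IBy\|_\YY\le C\omega(I)\|y\|_\XX .
\end{equation}
Indeed, $aU$, $U\bb$, $d\nabla V$ and $eU$ are each the product of an $L^5$ and an $L^\beta$ function, so they lie in $L^{q_1}\subset L^{5/2}\subset L^{q_0}$. For $cV$, use $V\in L^\infty(L^q)$ with $1/q=2/5-1/s$.

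After subtracting the solution of $Ly=0$, $y(0)=y_0$, we may assume $y_0=0$. Writing $y=L^{-1}\zeta$, we have to invert $\mathrm{Id}-K$ on $\YY$, where $K=BL^{-1}$.

By \eqref{small}, we can split $(0,T)$ into consecutive intervals $I_1,\dots,I_n$ with $\|P_{I_i}K\|\le1/2$. The number $n$ is controlled by the norms of the coefficients, because a power of each norm is additive in $I$. If $\zeta$ vanishes on $(0,t)$, then so do $L^{-1}\zeta$ and $K\zeta$. Hence $P_{I_i}KP_{I_j}=0$ for $i<j$.

Thus $\mathrm{Id}-K$ is a lower triangular $n\times n$ block matrix. By the Neumann series, its diagonal blocks have inverses of norm at most $2$. So it is invertible, and the norm of its inverse is bounded in terms of $n$ and $\|K\|$.
\end{proof}

\begin{lemma}\label{A3}
Let $a\in L^{5/2}(Q)$, $\bb\in L^5(Q)$ and $0\le g\in L^2(Q)$. Suppose that $w\in W$ satisfies $aw\in L^2(Q)$, $w(0)\ge0$ and $\partial_tw-\Delta w=aw+\nabla\cdot(w\bb)+g$. Then $w\ge0$.
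\end{lemma}

\begin{proof}
Test with $z=\min\{w,0\}$. By \eqref{GN} and Young's inequality,
\begin{align*}
\tfrac12\tfrac d{dt}\|z\|^2+\|\nabla z\|^2&\le\|a\|_{L^{5/2}}\|z\|_{L^{10/3}}^2+\|\bb\|_{L^5}\|z\|_{L^{10/3}}\|\nabla z\|\\
&\le\|z\|_{H^1}^2+C\big(\|a\|_{L^{5/2}}^{5/2}+\|\bb\|_{L^5}^5\big)\|z\|^2 .
\end{align*}
Since $z(0)=0$, Gronwall's lemma gives $z=0$.
\end{proof}

\end{document}
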